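# Uniform high order WKB prediction of the energy splitting, from the ground state to the top of the barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** The WKB series for the energy splitting in a symmetric double well loses its accuracy at the bottom of the wells and at the top of the barrier. We prove a splitting formula that holds for all doublets at once. Truncated at order $N$, it has relative error $O(\hbar^{2N+1})$, uniformly in the quantum number, for every smooth double well with nondegenerate critical points. For real analytic potentials a suitable truncation makes the relative error exponentially small. The formula follows from an exact quantization condition, which we establish for any number of wells and for periodic potentials. The first correction is given in closed form for the quartic potential.

## 1. Introduction

The splitting of the doublets in a symmetric double well is a demanding test of the WKB method, because it is smaller than every term of the WKB series for the levels themselves. It has the form

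$$\Delta E=A\,e^{-S/\hbar},\tag{1.1}$$

where $S$ is the action under the barrier. Robnik, Salasnich and Vraničar [1] extended Landau's expression for the amplitude $A$ to fifth order in $\hbar$. Their derivation is formal, and they observed that the accuracy deteriorates near the bottom and near the top. They proposed the case of several wells as a further problem.

The remedy is known at the formal level. Gamma function corrections were introduced by Furry [2] at the bottom (see also [3]), and by Miller, Connor, and Fröman et al. [4] at the top, in the last case with higher orders. The bottom corrections appear to all orders in Zinn-Justin's quantization condition and in uniform WKB [5]. For recent developments see [6].

The rigorous results treat the energy regions separately, or stop at leading order.

- Complete expansions for a fixed quantum number are due to Harrell and to Helffer and Sjöstrand [7]. A leading order formula linking these levels to Landau's is reviewed in [8].
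- Noncritical energies are treated in [9].
- Near the top, Gérard and Grigis [10] obtained precise splittings for analytic potentials. The rules of Colin de Verdière and Parisse [11] allow smooth potentials, but their absolute error $O(\hbar^\infty)$ hides an exponentially small splitting.
- Weinstein and Keller [12] gave leading order formulas for the bands of periodic potentials.
- For polynomial potentials, Delabaere, Dillinger and Pham [13] obtained exact quantization conditions by Borel resummation, at noncritical energies and, separately, within $O(\hbar)$ of a critical one.

In this paper we prove a formula for (1.1) with a *relative* error of arbitrarily high order, *uniformly* over all doublets, *without assuming analyticity*. To our knowledge no such estimate was available. We first give two estimates for transfer matrices. We then derive an exact quantization condition for several wells (Theorem 1) and the splitting formula (Theorem 2). Finally we treat the quartic potential and determine the limiting error of the series of [1].

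## 2. Basic formalism

In units with $2m=1$ the Schrödinger equation is

$$-\hbar^2\psi''+V\psi=E\psi .\tag{2.1}$$

Let $V$ be real and $C^\infty$, with $V\to+\infty$ at infinity and finitely many critical points, all nondegenerate. Let there be $M\ge2$ minima. We denote the value of the highest minimum by $E_b$ and that of the lowest maximum by $E_t$. We assume $E_b<E_t$ and consider $E_b\le E\le E_t+\hbar$. Throughout, $\hbar$ is small and $c,C,p$ are positive constants.

The *data* of a function are the vector $(\psi,\hbar\psi')$. The transfer matrix $T(x,y)$ carries the data of a solution from $y$ to $x$. It preserves the Wronskian $\omega(u,v)=u_1v_2-u_2v_1$, so $\det T=1$. We put

$$d(x,y)=\Big|\int_y^x\sqrt{(V-E)_+}\,dt\Big| .$$

A function of $(E,\hbar)$ is *tempered* if it and each of its $E$-derivatives are bounded by powers of $1/\hbar$. It is *negligible* if it and all its $E$-derivatives are $O(\hbar^\infty)$. By the inequality $\|f'\|_\infty^2\le C\|f\|_\infty(\|f\|_\infty+\|f''\|_\infty)$, a tempered function which is $O(\hbar^\infty)$ is negligible.

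**Lemma 1.** *On a compact $x$-interval, $\|\partial_E^mT(x,y)\|\le\hbar^{-p_m}e^{d(x,y)/\hbar}$. There is a $p$ such that, if $\tilde T$ belongs to the potential $V+r$ with $\sup|r|\le\hbar^p$, then*

$$\|\tilde T(x,y)-T(x,y)\|\le\hbar^{-p}\sup|r|\;e^{d(x,y)/\hbar}.$$

*Proof.* Put $Q=V-E$ and $w=(|Q|+\hbar^2)^{1/2}$. For a real solution let $\mathcal E=\hbar^2\psi'^2+w^2\psi^2$. Then $\mathcal E'=2(Q+w^2)\psi\psi'+2ww'\psi^2$ and $Q+w^2=2Q_++\hbar^2$. Therefore

$$|\mathcal E'|\le\big(2\sqrt{Q_+}/\hbar+1+2|w'|/w\big)\,\mathcal E .$$

The function $w$ lies between $\hbar$ and $C$ and has a bounded number of monotone pieces, so $\int|w'|/w=O(\log(1/\hbar))$. This proves the case $m=0$. The other bounds follow from Duhamel's formula and Gronwall's inequality, since $d$ is additive along the interval. ∎

We use the notation

$$R(\phi)=\begin{pmatrix}\cos\phi&\sin\phi\\-\sin\phi&\cos\phi\end{pmatrix},\qquad D(\Theta)=\begin{pmatrix}\sigma&0\\0&\sigma^{-1}\end{pmatrix},\qquad \sigma(\Theta)=e^\Theta+\sqrt{1+e^{2\Theta}} .$$

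**Lemma 2.** *Let $\Theta^0\ge-C$ be tempered, and put $\sigma_0=\sigma(\Theta^0)$. Let $\mathcal C$ be a real matrix with $\det\mathcal C=1$ and $\mathcal C/\sigma_0$ tempered, such that $\mathcal C=D(\Theta^0)+O(\hbar^\infty)\sigma_0$. Then, exactly,*

$$\mathcal C=R(\varepsilon')D(\Theta)R(\varepsilon''),$$

*with $\varepsilon'$, $\varepsilon''$ and $\Theta-\Theta^0$ negligible. The small angles $\varepsilon',\varepsilon''$ are unique.*

*Proof.* The matrix $\sigma_0^{-2}\mathcal C^T\mathcal C$ differs negligibly from $\mathrm{diag}(1,\sigma_0^{-4})$, whose eigenvalues are at least $c$ apart. Its largest eigenvalue and the corresponding eigenvector therefore depend smoothly on the entries. They determine $\sigma$ and $\varepsilon''$, and the image of the eigenvector determines $\varepsilon'$. The other singular value is $1/\sigma$, because $\det\mathcal C=1$. ∎

Thus only the dominant part of a barrier transfer matrix has to be computed. The exponentially small part, which causes the splitting, is then fixed by the Wronskian with the same relative accuracy. Such use of the Wronskian is classical [4, 9]. Lemma 1 makes it available at all orders for smooth potentials.

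## 3. Semiclassical method

### WKB series and normal forms

The WKB solutions are $P^{-1/2}\exp(\pm i\int P/\hbar)$ in the wells and $K^{-1/2}\exp(\pm\int K/\hbar)$ in the forbidden regions. Here $P$ and $K$ are the formal series in $\hbar^2$, with positive leading terms, determined by

$$P^2=E-V+\hbar^2P^{1/2}(P^{-1/2})'',\qquad K^2=V-E-\hbar^2K^{1/2}(K^{-1/2})''.\tag{3.1}$$

At a simple turning point $a$, each coefficient has the form $|x-a|^{1/2-m}\times$ (a smooth function), with $m$ an integer. Such a function has exactly one primitive of the same form. This defines the finite part integrals, denoted by $\mathrm{fp}\!\int$. The actions of a well and of a barrier are

$$I=\frac1\pi\,\mathrm{fp}\!\int_{\rm well}P\,dx=\sum_k\hbar^{2k}I_k(E),\qquad J=\frac1\pi\,\mathrm{fp}\!\int_{\rm barrier}K\,dx=\sum_k\hbar^{2k}J_k(E).\tag{3.2}$$

We work in a small window around an energy $E_*\in[E_b,E_t]$. A well or barrier is *critical* if its extremal value is $E_*$. Since $E_b<E_t$, critical wells and critical barriers never occur in the same window.

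**Lemma 3.** *Let $V(x_*)=E_*$. Near $(x_*,E_*)$ there are formal series $\zeta(x,E)$ and $\alpha(E)$ in $\hbar^2$, with smooth real coefficients and $\zeta_0'\neq0$, such that*

$$V-E=\zeta'^2q(\zeta)-\tfrac12\hbar^2\{\zeta,x\}.\tag{3.3}$$

*Here $\{\zeta,x\}$ is the Schwarzian derivative, and*

- *$q=\zeta$ at a simple turning point;*
- *$q=\zeta^2/4-\alpha$ at a minimum;*
- *$q=\alpha-\zeta^2/4$ at a maximum.*

*In the last two cases $\zeta_0'>0$, $\alpha_0(E_*)=0$ and $\alpha_0'(E_*)\ne0$.*

The proof is in Appendix A. This is the comparison equation method of Langer, Cherry, Miller and Good. For coalescing turning points see Olver [14], and for the analytic theory [15, 16]. If $\hbar^2w''=qw$, then $|\zeta'|^{-1/2}w(\zeta)$ formally solves (2.1).

By uniqueness in (3.1), the forms $P\,dx$ and $K\,dx$ are the pullbacks of those of the model, up to orientation. Substituting the series $\zeta,\alpha$ into a model primitive and expanding in $\hbar^2$ preserves its half-integer form. Hence the finite part integrals correspond as well.

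For the Weber model, (3.2) is a contour integral around the two turning points. Its $k$-th integrand is $O(\zeta^{1-4k})$ at infinity, so only $k=0$ contributes, and the value is $\alpha$. It follows that

$$\alpha=I\ \text{ at a minimum},\qquad \alpha=J\ \text{ at a maximum}.$$

In particular these series extend smoothly across $E_*$.

Let $G_+(\zeta,\alpha)$ be the primitive of $K$ for the model minimum, and $G_-(\zeta,\alpha)$ that of $P$ for the model maximum. They are defined for $\zeta>0$, $\zeta^2>4\alpha$, and normalized by $G_\pm-\zeta^2/4+\alpha\log\zeta\to0$ as $\zeta\to\infty$. Their coefficients are smooth across $\alpha=0$. The known Voros coefficient of the Weber equation [17] states that, for $\alpha>0$, the finite part primitive taken from $2\sqrt\alpha$ equals $G_\pm+\frac12S_\pm(\alpha)$, where

$$S_\pm(\alpha)=\alpha\log\alpha-\alpha+\sum_{k\ge1}(\pm\hbar^2)^kb_k\,\alpha^{1-2k},\qquad b_k=\frac{B_{2k}(1/2)}{2k(2k-1)}.\tag{3.4}$$

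Here $B_{2k}$ are the Bernoulli polynomials, so $b_1=-1/24$ and $b_2=7/2880$. The lower sign follows from the upper by $\hbar^2\to-\hbar^2$.

We also introduce the functions

$$\gamma_+(\alpha)=\log\frac{\Gamma(\frac12+\alpha/\hbar)}{\sqrt{2\pi}}+\frac\alpha\hbar\log\hbar,\qquad \gamma_-(\alpha)=\arg\Gamma\big(\tfrac12+i\alpha/\hbar\big)+\frac\alpha\hbar\log\hbar ,\tag{3.5}$$

with the continuous argument vanishing at $\alpha=0$. By Stirling's formula, $\hbar\gamma_\pm$ has the asymptotic expansion $S_\pm$ for $\alpha\ge c$.

### Connection formulas

From now on each formal series with smooth coefficients is replaced by a smooth function having that expansion (Borel's lemma). The WKB functions and the transformed model solutions then solve (2.1) exactly for a potential $V+r$, with $r=O(\hbar^\infty)$. Lemma 1 applies to each of them.

To each point with $V=E_*$ we attach an exponent $\Lambda$ on its forbidden side and a phase $\theta$ on its allowed side. All integrals are oriented away from the turning point.

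- At a simple turning point, $\Lambda=\hbar^{-1}\mathrm{fp}\!\int K$ and $\theta=\hbar^{-1}\mathrm{fp}\!\int P-\pi/4$.
- At a minimum, $\Lambda=\hbar^{-1}\big[\mathrm{fp}\!\int K-\frac12S_+(I)\big]+\frac12\gamma_+(I)$ on both sides.
- At a maximum, $\theta=\hbar^{-1}\big[\mathrm{fp}\!\int P-\frac12S_-(J)\big]+\frac12\gamma_-(J)-\pi/4$ on both sides.

The square brackets are expanded in $\hbar^2$. They equal $G_\pm(|\zeta|,\alpha)$ near the critical point, so their coefficients are smooth across $E_*$.

In a noncritical well let $\theta_l,\theta_r$ be the phases attached to its two ends, and put $\Phi^0=\theta_l+\theta_r+\pi/2$. In a noncritical barrier let $\Theta^0$ be the sum of the two exponents. For a critical well put $\Phi^0=\pi I/\hbar$, and for a critical barrier put $\Theta^0=\pi J/\hbar$. In all cases

$$\begin{aligned}\Phi_j^0&=\frac1\hbar\Big[\pi I-\frac12\sum S_-(J)\Big]+\frac12\sum\gamma_-(J),\\ \Theta_j^0&=\frac1\hbar\Big[\pi J-\frac12\sum S_+(I)\Big]+\frac12\sum\gamma_+(I).\end{aligned}\tag{3.6}$$

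The first term in each bracket is the action of the $j$-th well or barrier. The sums run over the adjacent critical barriers and the adjacent critical wells, respectively.

*Frames.* In a noncritical well, let $e_1,e_2,f_1,f_2$ be the data at the minimum $x_j$ of

$$P^{-1/2}\cos\theta_l,\quad P^{-1/2}\sin\theta_l,\quad -P^{-1/2}\sin\theta_r,\quad -P^{-1/2}\cos\theta_r .\tag{3.7}$$

In a critical well, let $x_j$ be the zero of $\zeta$, and put

$$z=\frac{\zeta}{\sqrt\hbar},\qquad\nu=\frac I\hbar,\qquad\beta=\frac{\pi\nu}2-\frac\pi4,\qquad\rho=\sqrt2\,\frac{\Gamma(\frac34+\frac\nu2)}{\Gamma(\frac14+\frac\nu2)} .$$

Take the functions (3.7) with $P=\rho$, $\theta_l=\beta+\rho z$ and $\theta_r=\beta-\rho z$. Multiply them by $\hbar^{-1/4}\zeta'^{-1/2}$, and let $e_1,e_2,f_1,f_2$ be their data at $x_j$.

In both cases $X_j=(e_1,e_2)$ and $Y_j=(f_1,f_2)$ are tempered matrices of determinant one. The addition formulas give

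$$X_j=Y_jR(\Phi_j^0).\tag{3.8}$$

The quantity $\gamma_+(I)-(I_0\log I_0-I_0)/\hbar$ is bounded for $I_0\ge0$. Hence

$$\Lambda(y)=d(x_j,y)/\hbar+O(1),\qquad\Theta^0_j=d(x_j,x_{j+1})/\hbar+O(1).\tag{3.9}$$

*Model solutions.* Fix $\zeta\ne0$ and let $\alpha$ be small. The data of an Airy or Weber function agree with those of the WKB solution having the same behaviour at infinity. The error is $O(\hbar^\infty)$ times the amplitude, uniformly in $\alpha$. Indeed, by homogeneity, truncating (3.1) after $\hbar^{2N}$ leaves a residual $r$ with $\int^\infty|r/K|\,d\zeta=O(\hbar^{2N+2})$, and likewise for $P$. The Liouville–Green error bounds [18, Ch. 6] then apply.

*Leaving a well.* Let $y$ be a fixed point of a noncritical forbidden region next to the $j$-th well. Let $g$ denote the data of $\frac12K^{-1/2}e^{-\Lambda}$. We claim that

$$T(x_j,y)\,g(y)=\begin{cases}e_1+O(\hbar^\infty),&y<x_j,\\-f_2+O(\hbar^\infty),&y>x_j.\end{cases}\tag{3.10}$$

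At a simple turning point use $\sqrt\pi\,\hbar^{-1/6}|\zeta'|^{-1/2}\mathrm{Ai}(\hbar^{-2/3}\zeta)$. It matches $\frac12K^{-1/2}e^{-\Lambda}$ on one side and $P^{-1/2}\cos\theta$ on the other.

In a critical well use $\hbar^{-1/4}\zeta'^{-1/2}u(\pm z)$, where

$$u(z)=(\pi/2)^{1/4}\,\Gamma(\tfrac12+\nu)^{-1/2}\,U(-\nu,z)$$

and $U$ is the parabolic cylinder function [19, §12.2]. Its values at zero, together with the reflection and duplication formulas for $\Gamma$, give

$$u(0)=\rho^{-1/2}\cos\beta,\qquad u'(0)=\rho^{1/2}\sin\beta .$$

These are the data defining $-f_2$, and $u(-z)$ gives $e_1$. The behaviour $U(-\nu,z)\sim z^{\nu-1/2}e^{-z^2/4}$ matches $\frac12K^{-1/2}e^{-\Lambda}$ with $\Lambda=G_+/\hbar+\gamma_+/2$.

In both cases $g(y)=O(e^{-d(x_j,y)/\hbar})$ by (3.9). Lemma 1, applied on the successive subintervals between $y$ and $x_j$, now gives (3.10).

*Crossing a barrier.* We show next that

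$$\mathcal C_j:=X_{j+1}^{-1}T(x_{j+1},x_j)Y_j=D(\Theta_j^0)+O(\hbar^\infty)\,\sigma(\Theta_j^0).\tag{3.11}$$

Suppose first that the barrier is noncritical. Fix $y<y'$ inside it, and let $g_l,g_r$ be the vectors $g$ belonging to the left and right wells. Then $\omega(g_l,g_r)=\frac12e^{-\Theta^0}$. Expanding a vector $v$ in this basis and using Lemma 1, we get

$$T(y',y)v=2e^{\Theta^0}\omega(g_l(y),v)\,g_r(y')+O(\hbar^\infty)\,e^{d(y,y')/\hbar}|v|.\tag{3.12}$$

Multiply by $T(x_{j+1},y')$ on the left and by $T(y,x_j)$ on the right. By (3.9), (3.10) and the invariance of $\omega$,

$$T(x_{j+1},x_j)v=2e^{\Theta^0}\big[\omega(v,f_2)\,e_1+O(\hbar^\infty)|v|\big].$$

Here $f_2$ belongs to the well $j$ and $e_1$ to the well $j+1$. This is (3.11), since $\Theta^0\ge c/\hbar$.

Suppose now that the barrier is critical, and put $\mu=J/\hbar$ and $\sigma=\sigma(\pi\mu)$. The standard solutions $W(\mu,\pm z)$ of $w''+(z^2/4-\mu)w=0$ satisfy, as $z\to+\infty$ [19, §12.14],

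$$W(\mu,z)\sim-\sqrt{\frac2{\sigma z}}\sin\theta,\qquad W(\mu,-z)\sim\sqrt{\frac{2\sigma}z}\cos\theta,$$

where $\theta=z^2/4-\mu\log z+\frac12\arg\Gamma(\frac12+i\mu)-\pi/4$. This is the asymptotic form of the phase attached to a maximum.

After multiplication by $\hbar^{-1/4}\zeta'^{-1/2}$, the function $\sigma^{1/2}W(\mu,-z)$ therefore joins $f_1$ to $\sigma e_1$. Likewise $-\sigma^{-1/2}W(\mu,z)$ joins $f_2$ to $\sigma^{-1}e_2$. By (3.9), the errors allowed by Lemma 1 are $O(\hbar^\infty)\sigma$. This proves (3.11).

*The outer regions.* The solution decaying at $+\infty$ has $\psi\psi'<0$ beyond the last well. At a fixed point $y'$ there, its component along $g$ is thus comparable with its norm. Propagating back to a fixed $y<y'$ as in (3.12), we find that its direction at $y$ is that of $g(y)$, up to $O(\hbar^\infty)$. By (3.10), its direction at $x_M$ is that of $f_2$, up to $O(\hbar^\infty)$.

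This direction is tempered. Indeed $\hbar\psi'(y)/\psi(y)$ is a Weyl function of $E$, whose poles lie at distance at least $c$ from the window. Its higher derivatives are therefore bounded by multiples of the first, which is $\hbar^{-1}\int_y^\infty\psi^2/\psi(y)^2=O(1)$.

The same argument applies at $-\infty$. The two decaying solutions thus have the directions

$$X_1R(\varepsilon_0')\binom10\qquad\text{and}\qquad Y_MR(-\varepsilon_M'')\binom01,$$

with $\varepsilon_0'$ and $\varepsilon_M''$ negligible.

### Exact quantization condition

**Theorem 1.** *The range $E_b\le E\le E_t+\hbar$ is covered by finitely many overlapping windows. On each there are smooth real functions $\Phi_j,\Theta_j$, differing negligibly from (3.6), such that $E$ is an eigenvalue if and only if*

$$\big[R(\Phi_M)D(\Theta_{M-1})R(\Phi_{M-1})\cdots D(\Theta_1)R(\Phi_1)\big]_{11}=0.\tag{3.13}$$

*For an even double well one can take $\Phi_1=\Phi_2=\Phi$, and the condition becomes*

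$$\Phi(E)\pm\tfrac12\arctan e^{-\Theta(E)}=\pi\big(n+\tfrac12\big),\qquad n\in\mathbb Z.\tag{3.14}$$

*Proof.* By Lemma 1 and (3.9), the matrix $\mathcal C_j/\sigma(\Theta_j^0)$ is tempered. Lemma 2 and (3.11) give $\mathcal C_j=R(\varepsilon_j')D(\Theta_j)R(\varepsilon_j'')$. Put

$$\Phi_j=\Phi_j^0+\varepsilon'_{j-1}+\varepsilon''_j .$$

Carry the solution decaying at $-\infty$ through (3.8) and the matrices $\mathcal C_j$. It decays at $+\infty$ exactly when (3.13) holds. Compactness gives the finite cover.

For an even double well make all choices mirror symmetric. Put $Z=\mathrm{diag}(1,-1)$ and $\Pi=-\begin{pmatrix}0&1\\1&0\end{pmatrix}$. Then

$$Y_1=ZX_2\Pi,\qquad X_1=ZY_2\Pi,\qquad T(x_2,x_1)=Z\,T(x_2,x_1)^{-1}Z .$$

Hence $\mathcal C_1=\Pi\,\mathcal C_1^{-1}\Pi=R(\varepsilon_1'')D(\Theta_1)R(\varepsilon_1')$, and uniqueness gives $\varepsilon_1'=\varepsilon_1''$. The two decaying solutions are mirror images, so $\varepsilon_0'=\varepsilon_2''$. Thus $\Phi_1=\Phi_2$, and (3.13) reads $\cot\Phi=\pm1/\sigma$. Finally, $2\arctan(1/\sigma)=\arctan e^{-\Theta}$. ∎

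The construction applies equally to a periodic $V$ with one nondegenerate minimum and maximum per period. With periodic frames the monodromy matrix is conjugate to $D(\Theta)R(\Phi)$. The energies of Bloch phase $k$ are therefore given exactly by

$$\sqrt{1+e^{2\Theta}}\,\cos\Phi=\cos k .\tag{3.15}$$

### Splitting formula

Let $V$ be an even double well with minima of value $0$ and with $V(0)=V_0$. Let $E_n^+<E_n^-$, $n\ge0$, be the even and odd eigenvalues, and put $\Delta E_n=E_n^--E_n^+$. Define the formal series

$$\hat J=\pi J-S_+(I),\qquad\hat I=\pi I-\tfrac12S_-(J).\tag{3.16}$$

We have shown that the coefficients of $I$ and $\hat J$ are smooth at $E=0$, and those of $J$ and $\hat I$ at $E=V_0$. We extend the latter smoothly beyond $V_0$, and analytically if $V$ is analytic. A superscript $(N)$ denotes truncation after $\hbar^{2N}$. The *lower* and *upper forms* are

$$\Phi_N=\frac{\pi I^{(N)}}\hbar,\qquad\Theta_N=\frac{\hat J^{(N)}}\hbar+\gamma_+\big(I^{(N)}\big)\qquad\text{on }\big[0,\tfrac23V_0\big],\tag{3.17}$$

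$$\Phi_N=\frac{\hat I^{(N)}}\hbar+\frac12\gamma_-\big(J^{(N)}\big),\qquad\Theta_N=\frac{\pi J^{(N)}}\hbar\qquad\text{on }\big[\tfrac13V_0,V_0+\hbar\big].\tag{3.18}$$

**Theorem 2.** *Fix $N\ge0$ and let $\hbar$ be small. For any $n$ with $E_n^+\le V_0$, use (3.17) if $E_n^+\le V_0/2$ and (3.18) otherwise. Then each of the equations*

$$\Phi_N(E)\pm\tfrac12\arctan e^{-\Theta_N(E)}=\pi\big(n+\tfrac12\big)\tag{3.19}$$

*has exactly one root $E^\pm_{n,N}$, and*

$$|E_n^\pm-E_{n,N}^\pm|\le C_N\hbar^{2N+2},\qquad\left|\frac{\Delta E_n}{E_{n,N}^--E_{n,N}^+}-1\right|\le C_N\hbar^{2N+1},\tag{3.20}$$

*where $C_N$ does not depend on $n$ or $\hbar$.*

*If $V$ is real analytic, there are $c,c'>0$ such that for $N=\lfloor c/\hbar\rfloor$ both bounds can be replaced by $Ce^{-c'/\hbar}$, again uniformly in $n$.*

*Proof.* By Theorem 1 and Stirling's formula, the exact $\Phi,\Theta$ differ negligibly from the untruncated lower or upper form on its whole interval. Put $\delta=\arctan e^{-\Theta}$ and $F_\pm=\Phi\pm\delta/2$, and define $\delta_N$ and $F_{\pm,N}$ in the same way.

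On the lower interval $\delta$ and its derivatives are exponentially small, and $F'_\pm\asymp1/\hbar$ because $I_0'>0$.

On the upper interval put $\ell=1+|\log(\hbar+|V_0-E|)|$. The bounds for the digamma and trigamma functions on $\frac12+i\mathbb R$ give

$$\hbar\gamma_-'(J)=\log(\hbar+|J|)+O(1),\qquad\gamma_-''=O(\hbar^{-2}).$$

Near $V_0$ we have $J_0'\le-c$ and $\delta'=O(1/\hbar)$, so the logarithm dominates $F_\pm'$. Away from $V_0$ we argue as on the lower interval. Setting $\ell=1$ on the lower interval, we obtain everywhere

$$F_\pm'\asymp\ell/\hbar,\qquad F_\pm''=O(\hbar^{-2}),\tag{3.21}$$

$$F_\pm-F_{\pm,N}=O(\ell\hbar^{2N+1}),\qquad F_\pm'-F_{\pm,N}'=O(\hbar^{2N}).\tag{3.22}$$

The bounds (3.21) also hold for $F_{\pm,N}$.

We next identify the labels. Since $F_\pm$ increase and $0<\delta<\pi/2$, the roots of (3.14) occur in the order $(n,+),(n,-),(n+1,+)$. On the overlap of two windows the functions differ negligibly, so the labels agree. At $E=0$ we have $F_\pm=O(\hbar)$, so the first root is $(0,+)$. By the Sturm theorem, the root $(n,\pm)$ is $E_n^\pm$.

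The first bound in (3.20) now follows from (3.21) and (3.22). For the second, note that $F_+(E_n^-)-F_+(E_n^+)=\delta(E_n^-)$. This gives the exact formula

$$\Delta E_n=\frac{\delta(E_n^-)}{\int_0^1F_+'(E_n^++t\Delta E_n)\,dt},\tag{3.23}$$

and the same identity holds for the truncated quantities. By (3.21), (3.22) and the first bound, the two denominators differ by $O(\hbar^{2N})$. This is a relative difference $O(\hbar^{2N+1})$.

For the numerators we have $|d\log\delta/d\Theta|\le1$. It therefore suffices to show that

$$\Theta(E_n^-)-\Theta_N(E_{n,N}^-)=O(\hbar^{2N+1}).$$

In the upper form this follows from the smoothness of $J$. In the lower form, both $I(E_n^-)$ and $I^{(N)}(E_{n,N}^-)$ equal $\hbar(n+\frac12)+O(\hbar^\infty)$. The two $\gamma_+$ terms therefore agree to all orders, and the estimate follows from the smoothness of $\hat J$.

The analytic case is completed in Appendix B. ∎

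In the lower form the result is explicit. If $E$ solves $I^{(N)}(E)=\hbar(n+\frac12)$, then

$$\Delta E_n=\frac{\hbar}{\pi\,\partial_EI^{(N)}}\;\frac{\sqrt{2\pi}}{n!\,\hbar^{\,n+1/2}}\;e^{-\hat J^{(N)}/\hbar}\,\big(1+O(\hbar^{2N+1})\big).\tag{3.24}$$

By Stirling's formula this holds uniformly for all doublets below $V_0-\eta$, for any fixed $\eta>0$.

For a periodic potential, (3.15) reads

$$\Phi+(-1)^n\arcsin\frac{\cos k}{\sqrt{1+e^{2\Theta}}}=\pi\big(n+\tfrac12\big).$$

Each well now has two adjacent barriers, so the factors $\frac12$ in (3.16) and (3.18) become $1$. For two fixed values of $\cos k$, take $\delta$ to be the difference of the two arcsines. Then $\log|\delta|$ is Lipschitz in $\Theta\ge-C$, and the proof above is unchanged. Thus (3.20) also holds for the corresponding level differences, and in particular for all band widths below the top.

## 4. Quartic potential

For any potential, (3.1) gives the first corrections

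$$\pi I_1=-\frac1{24}\partial_E\!\int_{\rm well}\frac{V''dx}{\sqrt{E-V}},\qquad\pi J_1=\frac1{24}\partial_E\!\int_{\rm barrier}\frac{V''dx}{\sqrt{V-E}} .$$

From (3.4) and (3.16),

$$\hat J_0=\pi J_0-I_0\log I_0+I_0,\qquad\hat J_1=\pi J_1-I_1\log I_0+\frac1{24I_0},$$

$$\hat I_0=\pi I_0-\frac12(J_0\log J_0-J_0),\qquad\hat I_1=\pi I_1-\frac12J_1\log J_0-\frac1{48J_0}.$$

Take $V=(x^2-1)^2$. This is the model of [1], with $E=\bar E+1$ and $\hbar=\hbar_{\rm eff}/\sqrt2$. The classical actions are the standard periods

$$I_0(E)=\frac E4\,{}_2F_1\big(\tfrac14,\tfrac34;2;E\big),\qquad J_0(E)=\sqrt2\,I_0(1-E).$$

Both solve $16E(1-E)a''=3a$. For any period $a=\oint\sqrt{E-V}\,dx$, integration of $d(x\sqrt{E-V})$ yields

$$\oint\frac{V''dx}{\sqrt{E-V}}=18a+(16-24E)a' .$$

Therefore

$$I_1=\frac{I_0'}4+\frac{(3E-2)I_0}{16E(1-E)},\qquad J_1=\frac{J_0'}4+\frac{(3E-2)J_0}{16E(1-E)}.\tag{4.1}$$

With these expressions, (3.19) gives every splitting with relative error $O(\hbar^3)$.

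The cancellation of the poles can be seen directly. As $E\to0$, we have $\pi J_1\sim-1/(6E)$ and $1/(24I_0)\sim1/(6E)$. As $E\to1$, both $\pi I_1$ and $1/(48J_0)$ behave as $\sqrt2/(24(1-E))$.

As a further check, near $E=0$ we have

$$I=\frac E4+\frac{3E^2}{128}+\frac{\hbar^2}{32}+\cdots,\qquad\hat J=\frac43-I\log16+\frac{17E^2}{256}+\frac{19\hbar^2}{192}+\cdots .$$

For fixed $\nu=n+\frac12$, (3.24) becomes

$$\Delta E_n=\frac{4\hbar}\pi\frac{\sqrt{2\pi}}{n!}\Big(\frac{16}\hbar\Big)^{\nu}e^{-4/(3\hbar)}\Big[1-\hbar\Big(\frac{17\nu^2}{16}+\frac{3\nu}4+\frac{19}{192}\Big)+O(\hbar^2)\Big].$$

For $n=0$ the bracket is $1-\frac{71}{72}\hbar/S+\cdots$ with $S=4/3$. This is the known two-loop instanton result [5].

We can now determine the accuracy of the plain WKB series. In our notation the expansion of [1] is

$$\Delta E_N^{\rm WKB}=\frac{\hbar\,e^{-\pi J^{(N)}/\hbar}}{\pi\,\partial_EI^{(N)}},$$

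taken at the mean energy of the doublet and re-expanded in $\hbar$. Their first, third and fifth orders correspond to $N=0,1,2$.

Keep $n$ fixed, so that $I_0=\hbar\nu+O(\hbar^2)$, and insert $\pi J=\hat J+S_+(I)$. Comparison with (3.24) gives, for every even double well in our class,

$$\lim_{\hbar\to0}\frac{\Delta E_N^{\rm WKB}}{\Delta E_n}=\frac{n!\,e^{\nu}}{\sqrt{2\pi}\,\nu^{\nu}}\exp\Big(-\sum_{k=1}^Nb_k\nu^{1-2k}\Big).\tag{4.2}$$

For the ground state the limits for $N=0,1,2,3,4$ are $0.930$, $1.011$, $0.992$, $1.016$ and $0.942$. The series in the exponent diverges. The entries of Table I of [1] give the ratios $0.928$, $1.011$ and $0.993$, close to the first three limits.

The ground state error in that table is thus essentially a remainder of Stirling's series. It cannot be removed by decreasing $\hbar$ or by adding orders, whereas the error in (3.20) tends to zero.

## 5. Conclusions

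We have proved a splitting formula with relative error $O(\hbar^{2N+1})$, uniformly from the ground state to the top of the barrier, for smooth symmetric double wells. For analytic potentials the error can be made exponentially small. The formula requires only the usual WKB integrals. The Gamma function corrections were known formally; the new results are the uniform estimates and the exact condition (3.13) for smooth potentials.

Condition (3.13) covers the problem of several wells raised in [1], for energies between the highest minimum and the lowest maximum. The torsional triplets of $C_2H_6$, also mentioned there, correspond to (3.15) with $\cos k=1$ and $\cos k=-\frac12$.

We have not computed the constants $C_N$ or the best exponent $c'$. Degenerate critical points would require other comparison equations.

## Appendix A. Proof of Lemma 3

At a simple turning point $a(E)$, the function

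$$\zeta_0=\mathrm{sgn}(V-E)\,\Big|\tfrac32\int_a^x\sqrt{|V-E|}\,dt\Big|^{2/3}$$

is smooth in $(x,E)$. In the coordinate $y=\zeta_0$, the higher orders of (3.3) read $2y\zeta_k'+\zeta_k=h_k$, with $h_k$ known. They are solved by $\zeta_k=\frac12\int_0^1t^{-1/2}h_k(ty)\,dt$.

For a critical point we first solve a linear problem.

**Claim.** *Let $\kappa\in\{1,3\}$ and let $h(y,\epsilon)$ be smooth near $(0,0)$. There are smooth $v(y,\epsilon)$ and $\lambda(\epsilon)$ with*

$$(y^2-\epsilon)v'+\kappa yv+\lambda=h.\tag{A.1}$$

*Proof.* In powers of $\epsilon$ the equation reads

$$y^2v_j'+\kappa yv_j+\lambda_j=h_j+v_{j-1}' .$$

Let $\lambda_j$ be the value of the right side at $y=0$, and write the right side as $\lambda_j+y\chi(y)$. Then $v_j=\int_0^1t^{\kappa-1}\chi(ty)\,dt$ is a smooth solution. By Borel's lemma we may therefore assume that $h$ vanishes to infinite order on $\epsilon=0$.

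For $\epsilon<0$ take $\lambda=0$ and

$$v=(y^2-\epsilon)^{-\kappa/2}\int_0^y(t^2-\epsilon)^{\kappa/2-1}h\,dt .$$

For $\epsilon=s^2>0$, let $\lambda$ be the mean of $h$ over $(-s,s)$ with weight $(s^2-y^2)^{\kappa/2-1}$. For $y>-s$ put

$$v=(y+s)^{-\kappa/2}\int_0^1t^{\kappa/2-1}(\tau+s)^{\kappa/2-1}\big(h(\tau)-\lambda\big)\,dt,\qquad\tau=s+t(y-s).$$

For $y<s$ use the analogous solution regular at $-s$. The two agree on $(-s,s)$ by the choice of $\lambda$.

We estimate the first formula on $y\ge0$ and the second on $y\le0$. For either sign of $\epsilon$, every derivative of $v$ and $\lambda$ is bounded by a negative power of $|\epsilon|$ times finitely many derivatives of $h$. So all derivatives tend to zero as $\epsilon\to0$, and the solution is smooth. ∎

Choose an increasing Morse coordinate with $\pm(V-E_*)=y^2$. Put $\epsilon=\pm(E-E_*)$ and $w=dx/dy>0$. For the leading order we use Moser's deformation argument, as in the isochore Morse lemma [20].

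Solve (A.1) with $\kappa=3$ and $h=w$. Then $\lambda(0)=w(0)>0$. Define

$$w_t=\lambda+t(w-\lambda),\qquad\xi_t=-(y^2-\epsilon)v/w_t,\qquad H_t=(y^2-\epsilon)w_t^2 .$$

Equation (A.1) gives $\partial_tH_t+\xi_tH_t'+2\xi_t'H_t=0$. The vector field $\xi_t$ vanishes at $(0,0)$, so its flow $\varphi_t$ exists nearby for $0\le t\le1$. Along the flow, $H_t(\varphi_t)\varphi_t'^2$ is constant in $t$. With $y=\varphi_1(s)$ we obtain

$$\pm(V-E)\,dx^2=\lambda^2(s^2-\epsilon)\,ds^2 .$$

Thus $\zeta_0=\sqrt{2\lambda}\,s$ and $\alpha_0=\lambda\epsilon/2$ solve (3.3) at leading order.

In the coordinate $y=\zeta_0$, the order $\hbar^{2k}$ of (3.3) is

$$\tfrac12\big[(y^2-4\alpha_0)\zeta_k'+y\zeta_k\big]-\alpha_k=h_k,$$

with $h_k$ determined by the lower orders. This is (A.1) with $\kappa=1$ and parameter $4\alpha_0$. ∎

## Appendix B. Analytic potentials

A series $\sum\hbar^{2k}a_k$ is an *analytic symbol* if the $a_k$ are holomorphic on a fixed complex neighbourhood and $|a_k|\le C^{k+1}k^{2k}$. We use the standard calculus of such symbols [21, Ch. 1]. After shrinking the neighbourhood, they are closed under sums, products, derivatives, primitives and composition. Truncation at $N=\lfloor c/\hbar\rfloor$, with $c$ small, respects these operations up to $O(e^{-c'/\hbar})$.

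We show that $\zeta$ and $\alpha$ can be chosen to be analytic symbols; estimates of this kind go back to [15]. At a minimum, use the analytic coordinate $y$ defined by

$$y^2/4=\Big|\int_{x_*}^x\sqrt{V-E_*}\,dt\Big|,$$

and put $\zeta=y+u(y)$. Then (3.3) becomes

$$\begin{aligned}\mathcal N(u,\alpha)&:=(1+u')^2\Big(\frac{(y+u)^2}4-\alpha\Big)-\frac{y^2}4\\&=(E-E_*)h_0+\hbar^2h_1+\frac{\hbar^2}2\{y+u,y\},\end{aligned}\tag{B.1}$$

with $h_0(y)$ and $h_1(y)$ analytic.

Consider discs $|y|<\varrho$ with $\varrho_0/2\le\varrho\le\varrho_0$. Use the supremum norm of $u$ and $u'$ in the domain of $\mathcal N$, and the supremum norm in its range. The map $\mathcal N$ is polynomial, with differential $\frac12(y^2u'+yu)-\alpha$ at zero. The inverse of this differential sends $h$ to

$$\alpha=-h(0),\qquad u=\int_0^1\chi(ty)\,dt,\qquad u'=\frac{\chi-u}y,\qquad\text{where }\chi=\frac{2(h-h(0))}y .$$

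By the Schwarz lemma it is bounded uniformly in $\varrho$. So $\mathcal N$ has a holomorphic inverse on a ball of radius independent of $\varrho$, with values satisfying $|u'|\le\frac12$.

Iterate (B.1) $k$ times, starting from $\mathcal N^{-1}((E-E_*)h_0)$ and shrinking the disc by $\varrho_0/(2k)$ at each step. Cauchy's inequalities bound the Schwarzian by $Ck^2$. All $k$ steps are therefore defined, bounded and holomorphic for complex $|\hbar|\le c/k$ and $|E-E_*|\le c$. Each step fixes one further coefficient of the formal solution. Cauchy's inequality in $\hbar^2$ then gives

$$|\zeta_k|+|\alpha_k|\le C(k/c)^{2k}.$$

At a maximum only signs change. At a simple turning point take $\mathcal N(u)=(1+u')^2(y+u)-y$, whose differential $2yu'+u$ was inverted in Appendix A. The same iteration applied to (3.1), with a square root in place of $\mathcal N^{-1}$, shows that $P$ and $K$ are analytic symbols away from turning points.

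For the Weber models we also need control at infinity. By homogeneity, the $k$-th coefficient of $P$ or $K$ is $\zeta^{1-4k}$ times a function of $\alpha/\zeta^2$. The estimates just proved thus hold on the whole half line, with this decay factor. Hence $G_\pm$ are analytic symbols, and so are the square brackets in (3.6). Moreover, after truncation at $N=\lfloor c/\hbar\rfloor$, the residual integral in the Liouville–Green bound is $O(e^{-c'/\hbar})$. The Airy model is treated in the same way, with the factor $\zeta^{1/2-3k}$. For $\alpha\ge c$, the remainder of Stirling's series at this truncation is also $O(e^{-c'/\hbar})$ [19, §5.11].

Now repeat Section 3, using these truncations in place of Borel's lemma. Every term $O(\hbar^\infty)$ becomes $O(e^{-c'/\hbar})$. Lemmas 1 and 2 lose only powers of $\hbar$, and interpolating two $E$-derivatives only decreases $c'$. Hence $\Phi-\Phi_N$, $\Theta-\Theta_N$ and their first two derivatives are exponentially small. The bounds (3.21) are unchanged, and (3.23) gives the last assertion of Theorem 2. ∎
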